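\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\numberwithin{equation}{section}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\La}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\limd}{\stackrel{d}{\rightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
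\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}

\title{Asymptotics of least squares estimation for causal CARMA random fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Kl\"uppelberg and Pham that weighted least squares (WLS) fitting of the variogram yields a strongly consistent and asymptotically normal estimator for causal CARMA random fields. The hypotheses and the limiting covariance are unchanged. We tile the space by cubes and let each term of the statistic use only the noise in its own cube, which makes the sums over the cubes i.i.d. One variance inequality bounds the resulting error, removes the edge effects and gives almost sure convergence. No limit theorem for dependent variables and no ergodic theorem is needed.
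\end{abstract}

\section{Introduction}

Causal CARMA random fields were proposed by \citet{Pham20} as a multi-parameter version of L\'evy-driven continuous-time autoregressive moving average processes, following the isotropic fields of \citet{Brockwell17}. Their estimation was taken up by \citet{KP19}, whose main result (Theorem~4.1 in \cite{KP19}) describes the large-sample behavior of a variogram-based estimator. The purpose of this article is to derive that result directly from the central limit theorem (CLT) for i.i.d.\ random variables.

The fields in question are moving averages
\begin{equation}\label{MA}
Y(t)=\int_{\bbr^d}g_\theta(t-u)\,\La(\dd u),\quad t\in\bbr^d,
\end{equation}
where $\La$ is a homogeneous L\'evy basis and the kernel $g_\theta$ is a product of matrix exponentials. From observations on $L_N=\{\Del,\dots,N\Del\}^d$, with $\Del>0$ fixed, one computes an empirical version $\psi_N^*$ of the variogram $\psi_\theta(t)=\var[Y(t)-Y(0)]$. Given lags $t^{(1)},\dots,t^{(K)}\in\Del\bbz^d$ and weights $w_j>0$, the WLS estimator $\theta_N^*$ minimizes
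\begin{equation}\label{WLS}
\sum_{j=1}^K w_j\big(\psi_N^*(t^{(j)})-\psi_\theta(t^{(j)})\big)^2
\end{equation}
over a compact set $\Theta$. The theorem says that, under an identifiability condition and a finite fourth moment, $\theta_N^*$ is strongly consistent and asymptotically normal at rate $N^{d/2}$.

The proof in \cite{KP19} quotes a strong law and a CLT for sample autocovariances, together with the general least squares theory of \citet{Lahiri02}. The CLT is Theorem~3.8 of \citet{Berger19}. Like its one-dimensional predecessor in \citet{Cohen13}, it is obtained by truncating the kernel, applying a CLT for $m$-dependent variables (for fields, that of \citet{Heinrich88}) and removing the truncation. Two other routes are available. The CLT of \citet{ElMachkouri13} for functions of i.i.d.\ fields combines Heinrich's theorem with a martingale moment inequality. The weak dependence approach of \citet{Curato22} rests on a projective CLT of Dedecker and requires more than four moments for quadratic statistics. \citet{Bardi26} have recently treated a WLS estimator for mixed moving average fields by means of weak dependence, a pointwise ergodic theorem and \cite{Lahiri02}.

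All of these arguments pass through a limit theorem for dependent fields. This can be avoided by truncating the kernel in a different place. Instead of a window that moves with the observation, we use a fixed tiling of $\bbr^d$ by cubes of side $m\Del$ and keep only the noise in the cube that contains the observation. The approximating field is not stationary, but its sums over the cubes are exactly i.i.d., without any corridors between them. Only observations close to a face of their cube are noticeably changed, so the normalized mean squared error is $O(1/m)$. The estimate behind this, Lemma~\ref{key}, follows in a few lines from the moment formula that is needed anyway to identify the limiting covariance. The same lemma yields the strong law.

The individual devices are classical. Blocking goes back to \citet{Bernstein27}. The use of adjacent cubes, with the sample size tending to infinity before the side length, is the scheme of \citet{Newman80} for associated fields; here a coupling through the noise takes the place of association. The subsequence argument in the strong law is standard for non-negative summands (cf.\ \citet{Etemadi83}), and the last step is the usual linearization of nonlinear least squares, as in \citet{Jennrich69} and \cite{Lahiri02}. Our contribution is to arrange these devices so that the whole theorem depends on one elementary inequality.

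Section~\ref{secprelim} sets up the model and records the moment formula. Section~\ref{secvario} treats the empirical variogram, and Section~\ref{secWLS} states and proves the main theorem.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\|X\|_2=(\bbe X^2)^{1/2}$, $|D|$ is the cardinality of a finite set $D$, and $\bi$ is the imaginary unit. The symbol $\top$ denotes transposition without conjugation, and inequalities between vectors are meant componentwise. The constant $C$ may change from line to line. It may depend on the model, on $\Del$, on the lags and on a fixed test vector $x$, but not on the sample size $N$, the block size $m$ or the sites being summed over.

\section{Preliminaries}\label{secprelim}

A homogeneous L\'evy basis $\La$ on $\bbr^d$ is a random measure that is independent on disjoint sets and satisfies $\bbe\,\ee^{\bi z\La(A)}=\ee^{\Leb(A)\phi(z)}$ for bounded Borel sets $A$, with a fixed L\'evy exponent $\phi$ (see \citet{Rajput89}). In particular, its law is translation invariant. We write $\La(f)=\int f\,\dd\La$ and $\kappa_n=\bbe[\La([0,1]^d)^n]$.

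\begin{Definition}\label{defcarma}
Let $0\le q<p$ be integers, $r=q+1+dp$ and
\[
\calu=\big\{\theta=(b_0,\dots,b_q,\lambda_{11},\dots,\lambda_{dp})\in\bbc^r\colon \mathrm{Re}(\lambda_{ik})<0\text{ for all }i,k\big\}.
\]
For $\theta\in\calu$, put $b=(b_0,\dots,b_q,0,\dots,0)^\top\in\bbc^p$, let $A_i$ be the companion matrix of $\prod_{k=1}^p(z-\lambda_{ik})$, and set
\[
g_\theta(s)=b^\top\ee^{A_1s_1}\cdots\ee^{A_ds_d}\be_p\,\bone_{\{s\ge0\}},\quad s\in\bbr^d,
\]
where $\be_p=(0,\dots,0,1)^\top$. The set $\cala\subset\calu$ of \emph{admissible} parameters consists of those $\theta$ for which $b,A_1,\dots,A_d$ are real. For $\theta\in\cala$, the field \eqref{MA} is called a \emph{causal CARMA$(p,q)$ random field}.
\end{Definition}

We denote the true parameter by $\theta_0\in\cala$ and work under the conditions of Theorem~4.1 in \cite{KP19}.

\begin{Assumption}\label{assump}
The basis $\La$ has mean zero and $\kappa_4<\infty$. At $\theta_0$, each of the matrices $A_1,\dots,A_d$ has distinct eigenvalues.
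\end{Assumption}

The following formula is well known (cf.\ Lemma~3.2 in \cite{Cohen13} and Section~6 of \cite{Berger19}). We recall its derivation.

\begin{Lemma}\label{moments}
For real $f_1,\dots,f_4\in L^2(\bbr^d)\cap L^4(\bbr^d)$, we have $\cov[\La(f_1),\La(f_2)]=\langle f_1,f_2\rangle:=\kappa_2\int f_1f_2$ and
\begin{equation}\label{fourth}
\begin{aligned}
\cov[\La(f_1)\La(f_2),\La(f_3)\La(f_4)]&=(\kappa_4-3\kappa_2^2)\int f_1f_2f_3f_4\\
&\quad+\langle f_1,f_3\rangle\langle f_2,f_4\rangle+\langle f_1,f_4\rangle\langle f_2,f_3\rangle.
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
The cumulants of $\La(A)$ are proportional to $\Leb(A)$, and cumulants of independent variables add. For simple $f$, this gives $\bbe[\La(f)^2]=\langle f,f\rangle$ and $\bbe[\La(f)^4]=(\kappa_4-3\kappa_2^2)\int f^4+3\langle f,f\rangle^2$. Both identities extend to $L^2\cap L^4$ by approximation, and polarization yields the claim.
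\end{proof}

We need only two properties of the kernel. First, on a neighborhood of any point of $\calu$ there are constants $C,c>0$ such that
\begin{equation}\label{decay}
|g_\theta(s)|\le C\ee^{-2c\|s\|},\quad s\in\bbr^d.
\end{equation}
This follows from $\ee^{A_is_i}=(2\pi\bi)^{-1}\oint\ee^{zs_i}(zI-A_i)^{-1}\,\dd z$, with a fixed contour in $\{\mathrm{Re}(z)\le-2c\}$ enclosing the eigenvalues. Second, $g_\theta(s)$ is holomorphic in $\theta$, because the entries of $b$ and $A_i$ are polynomials in $\theta$. Consequently,
\begin{equation}\label{holo}
\psi_\theta(t):=\kappa_2\int_{\bbr^d}\big(g_\theta(s+t)-g_\theta(s)\big)^2\,\dd s
\end{equation}
is a holomorphic function of $\theta\in\calu$. For $\theta\in\cala$ it is the variogram, by Lemma~\ref{moments}.

\section{Limit behavior of the empirical variogram}\label{secvario}

In this section $g=g_{\theta_0}$ and $\psi=\psi_{\theta_0}$. With $\gamma(t)=\cov[Y(t),Y(0)]$ we have $\psi(t)=2\gamma(0)-2\gamma(t)$. For $t\in\Del\bbz^d$ and large $N$, Matheron's estimator is
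\[
\psi_N^*(t)=\frac1{|B_{N,t}|}\sum_{s\in B_{N,t}}\big(Y(s+t)-Y(s)\big)^2,\qquad B_{N,t}=L_N\cap(L_N-t).
\]
Fix lags $t^{(1)},\dots,t^{(K)}\in\Del\bbz^d$, and put $t^{(0)}=0$ and $Y_j(s)=Y(s+t^{(j)})$. With $c$ from \eqref{decay} and $\rho_s(u)=\ee^{-c\|s-u\|}$, the integrand of $Y_j(s)$ satisfies
\begin{equation}\label{envelope}
|g(s+t^{(j)}-u)|\le C\rho_s(u)^2\le C\rho_s(u),\quad j=0,\dots,K.
\end{equation}
We begin with the inequality on which the proof rests.

\begin{Lemma}\label{key}
Let $D\subset\Del\bbz^d$ be finite. For $s\in D$, let $\alpha_s\geq0$ and let $f_s,h_s$ be real measurable functions with $|f_s|\le\alpha_s\rho_s$ and $|h_s|\le\rho_s$. Then
\[
\var\Big[\sum_{s\in D}\La(f_s)\La(h_s)\Big]\le C\sum_{s\in D}\alpha_s^2.
\]
\end{Lemma}

\begin{proof}
The triangle inequality gives $\rho_s\rho_{s'}\le\ee^{-c\|s-s'\|}$, hence
\begin{equation}\label{overlap}
\int\rho_s\rho_{s'}\le\ee^{-c\|s-s'\|/2}\int\rho_s^{1/2}=C\ee^{-c\|s-s'\|/2}.
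\end{equation}
Since $\rho_s\le1$, each of the three terms in \eqref{fourth} for $(f_s,h_s,f_{s'},h_{s'})$ is at most $C\alpha_s\alpha_{s'}\ee^{-c\|s-s'\|/2}$ in modulus. Now use $2\alpha_s\alpha_{s'}\le\alpha_s^2+\alpha_{s'}^2$ and sum over $s,s'\in D$.
\end{proof}

In particular, the centered sums $S_j(D)=\sum_{s\in D}\big(Y_0(s)Y_j(s)-\gamma(t^{(j)})\big)$ satisfy
\begin{equation}\label{sqrt}
\|S_j(D)\|_2\le C|D|^{1/2}.
\end{equation}
Their limiting covariance will be the matrix $V=(v_{i,j})_{i,j=0,\dots,K}$ with
\begin{equation}\label{V}
\begin{aligned}
v_{i,j}&=\sum_{l\in\Del\bbz^d}\cov[Y_0(0)Y_i(0),Y_0(l)Y_j(l)]\\
&=\sum_{l\in\Del\bbz^d}\Big[(\kappa_4-3\kappa_2^2)\int_{\bbr^d}g(s)g(s+t^{(i)})g(s+l)g(s+l+t^{(j)})\,\dd s\\
&\hspace{5em}+\gamma(l)\gamma(l+t^{(i)}-t^{(j)})+\gamma(l+t^{(i)})\gamma(l-t^{(j)})\Big].
\end{aligned}
\end{equation}
The second expression is \eqref{fourth}, with $l$ replaced by $-l$ in the last two terms. All three terms are absolutely summable by \eqref{envelope} and \eqref{overlap}.

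\begin{Proposition}\label{CLT}
Under Assumption~\ref{assump},
\[
N^{-d/2}\big(S_0(L_N),\dots,S_K(L_N)\big)^\top\limd\caln(0,V),\quad\text{as }N\to\infty.
\]
\end{Proposition}

\begin{proof}
Fix $x\in\bbr^{K+1}$ and let $S=\sum_{j=0}^Kx_jS_j$. The lattice $L_N$ contains $|B_{N,l}|$ pairs $(s,s+l)$, and $1\ge N^{-d}|B_{N,l}|\to1$. By stationarity and dominated convergence,
\begin{equation}\label{variance}
N^{-d/2}\|S(L_N)\|_2\to\sigma:=(x^\top Vx)^{1/2}.
\end{equation}

Fix $m\in\bbn$ and tile $\bbr^d$ by the cubes $Q_k=m\Del(k+(0,1]^d)$, $k\in\bbz^d$. For $s\in\Del\bbz^d$, let $Q(s)$ be the cube containing $s$, and define
\[
\tilde Y_j(s)=\int_{Q(s)}g(s+t^{(j)}-u)\,\La(\dd u),\qquad
\tilde S(D)=\sum_{j=0}^Kx_j\sum_{s\in D}\big(\tilde Y_0(s)\tilde Y_j(s)-\bbe[\tilde Y_0(s)\tilde Y_j(s)]\big).
\]
The variable $\tilde S(Q_k\cap\Del\bbz^d)$ depends only on the noise in $Q_k$, and in the same way for every $k$. These variables are therefore i.i.d.\ and centered, with a finite variance that we denote by $m^d\sigma_m^2$. For $n=\lfloor N/m\rfloor$, the variable $\tilde S(L_{nm})$ is a sum of $n^d$ of them. Thus, as $N\to\infty$, the classical CLT gives
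\begin{equation}\label{iid}
N^{-d/2}\tilde S(L_{nm})\limd\caln(0,\sigma_m^2),\qquad\text{and}\qquad N^{-d/2}\|\tilde S(L_{nm})\|_2\to\sigma_m.
\end{equation}

To compare $S$ with $\tilde S$, let $\delta(s)\in\{0,\Del,2\Del,\dots\}$ be the distance from $s$ to the boundary of $Q(s)$. The integrand of $Y_j(s)-\tilde Y_j(s)$ vanishes on $Q(s)$, so by \eqref{envelope} its modulus is at most $C\ee^{-c\delta(s)}\rho_s$. We apply Lemma~\ref{key} to both terms on the right of
\[
Y_0Y_j-\tilde Y_0\tilde Y_j=(Y_0-\tilde Y_0)Y_j+(Y_j-\tilde Y_j)\tilde Y_0.
\]
Within one cube, $\delta$ takes each value at most $2dm^{d-1}$ times, so
\[
\|S(L_{nm})-\tilde S(L_{nm})\|_2^2\le C\sum_{s\in L_{nm}}\ee^{-2c\delta(s)}\le Cn^dm^{d-1}\le CN^d/m.
\]
Moreover, $\|S(L_N\setminus L_{nm})\|_2^2\le CmN^{d-1}$ by \eqref{sqrt}. Together these bounds show that
\begin{equation}\label{error}
N^{-d/2}\|S(L_N)-\tilde S(L_{nm})\|_2\le Cm^{-1/2},\quad N\ge m^2.
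\end{equation}

Comparing the norms in \eqref{variance} and \eqref{iid}, we get $|\sigma-\sigma_m|\le Cm^{-1/2}$. Since $y\mapsto\ee^{\bi y}$ and $y\mapsto\ee^{-y^2/2}$ are Lipschitz on $\bbr$, \eqref{iid} and \eqref{error} then imply
\[
\limsup_{N\to\infty}\Big|\bbe\exp\big(\bi N^{-d/2}S(L_N)\big)-\ee^{-\sigma^2/2}\Big|\le Cm^{-1/2}.
\]
The left-hand side does not depend on $m$ and hence is zero. As $x$ was arbitrary, L\'evy's continuity theorem completes the proof.
\end{proof}

We can now recover Theorem~3.1 of \cite{KP19}. Let $F\in\bbr^{K\times(K+1)}$ be the matrix of the map $(y_0,\dots,y_K)\mapsto2(y_0-y_1,\dots,y_0-y_K)$, and let
\[
\varepsilon_N=\big(\psi_N^*(t^{(1)})-\psi(t^{(1)}),\dots,\psi_N^*(t^{(K)})-\psi(t^{(K)})\big)^\top.
\]

\begin{Theorem}\label{thmvario}
Under Assumption~\ref{assump}, we have $\varepsilon_N\to0$ a.s.\ and $N^{d/2}\varepsilon_N\limd\caln(0,FVF^\top)$ as $N\to\infty$.
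\end{Theorem}

\begin{proof}
Let $t=t^{(j)}$. Expanding the squares gives
\begin{equation}\label{expand}
|B_{N,t}|\big(\psi_N^*(t)-\psi(t)\big)=S_0(B_{N,t})+S_0(B_{N,t}+t)-2S_j(B_{N,t}).
\end{equation}
Both $B_{N,t}$ and $B_{N,t}+t$ are obtained from $L_N$ by deleting at most $CN^{d-1}$ points. By \eqref{sqrt}, the right-hand side therefore differs from $2(S_0(L_N)-S_j(L_N))$ by at most $CN^{(d-1)/2}$ in $L^2$. Since $|B_{N,t}|\sim N^d$, asymptotic normality follows from Proposition~\ref{CLT} and Slutsky's lemma.

By \eqref{expand} and \eqref{sqrt}, we also have $\bbe[(\psi_N^*(t)-\psi(t))^2]\le CN^{-d}$. This is summable along $N=k^2$, so $\psi_{k^2}^*(t)\to\psi(t)$ a.s. The sum $|B_{N,t}|\psi_N^*(t)$ is non-decreasing in $N$. Hence, for $k^2\le N\le(k+1)^2$,
\[
a_k^{-1}\psi_{k^2}^*(t)\le\psi_N^*(t)\le a_k\psi_{(k+1)^2}^*(t),\qquad\text{where }a_k=\frac{|B_{(k+1)^2,t}|}{|B_{k^2,t}|}\to1,
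\]
and the whole sequence converges a.s.
\end{proof}

\begin{Remark}
The only property of the kernel used in this section is \eqref{decay}. Theorem~\ref{thmvario} thus also covers multiple eigenvalues and non-causal moving averages with an exponentially bounded kernel.
\end{Remark}

\section{Least squares estimation of the CARMA parameters}\label{secWLS}

As in \cite{KP19}, the orders $p,q$ and the variance $\kappa_2$ are taken to be known. Let $W=\mathrm{diag}(w_1,\dots,w_K)$ and
\[
\Psi(\theta)=\big(\psi_\theta(t^{(1)}),\dots,\psi_\theta(t^{(K)})\big)^\top,\quad\theta\in\calu.
\]
By \eqref{holo}, $\Psi$ is holomorphic on the convex set $\calu$. We denote its $K\times r$ Jacobian matrix by $\Xi(\theta)$; the opposite sign convention in \cite{KP19} has no effect on the statement below. For a compact set $\Theta\subset\cala$, let $\theta_N^*$ be any measurable minimizer of \eqref{WLS} over $\Theta$.

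\begin{Theorem}\label{thmWLS}
Let $Y$ be a causal CARMA$(p,q)$ random field with parameter $\theta_0$ that satisfies Assumption~\ref{assump} with $\kappa_2=1$. Let $\Theta\subset\cala$ be a compact set that contains $\theta_0$ and on which $\Psi$ is injective.
\begin{enumerate}
\item[(a)] We have $\theta_N^*\to\theta_0$ a.s.\ as $N\to\infty$.
\item[(b)] If $\theta_0$ lies in the interior of $\Theta$ relative to $\cala$ and $B(\theta_0)=(\Xi(\theta_0)^\top W\Xi(\theta_0))^{-1}$ exists, then
\[
N^{d/2}(\theta_N^*-\theta_0)\limd\caln(0,\Sigma),\qquad
\Sigma=B(\theta_0)\Xi(\theta_0)^\top WFVF^\top W\Xi(\theta_0)B(\theta_0),
\]
with $F$ and $V$ as in Section~\ref{secvario}.
\end{enumerate}
\end{Theorem}

\begin{proof}
With $\|y\|_W^2=y^\top Wy$ for $y\in\bbr^K$, the objective function \eqref{WLS} equals $\|\varepsilon_N+\Psi(\theta_0)-\Psi(\theta)\|_W^2$. Its value at $\theta_N^*$ is at most its value $\|\varepsilon_N\|_W^2$ at $\theta_0$. By the triangle inequality and Theorem~\ref{thmvario},
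\[
\|\Psi(\theta_N^*)-\Psi(\theta_0)\|_W\le2\|\varepsilon_N\|_W\to0\quad\text{a.s.}
\]
A continuous injection on a compact set has a continuous inverse, which proves (a).

For (b), recall that the eigenvalues of each $A_i$ are distinct at $\theta_0$. A parameter close to $\theta_0$ is therefore admissible exactly when $b$ is real, the real eigenvalues remain real and the conjugate pairs remain conjugate. These conditions define a real linear subspace $H\subset\bbc^r$. It contains $\be_k$ for each real coordinate $k$, and $\be_k+\be_l$ and $\bi(\be_k-\be_l)$ for each conjugate pair $(k,l)$, where $\be_k$ is the $k$-th unit vector. Its complex span is thus $\bbc^r$.

By (a), almost surely for all large $N$, $\theta_N^*$ is an interior point of $\Theta$ relative to $H$. The derivative of \eqref{WLS} at $\theta_N^*$ then vanishes on $H$ and, being complex linear, on $\bbc^r$. That is,
\[
\Xi(\theta_N^*)^\top W\big(\Psi(\theta_N^*)-\Psi(\theta_0)\big)=\Xi(\theta_N^*)^\top W\varepsilon_N.
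\]
Now $\Psi(\theta_N^*)-\Psi(\theta_0)=\Xi_N(\theta_N^*-\theta_0)$ with $\Xi_N=\int_0^1\Xi(\theta_0+\tau(\theta_N^*-\theta_0))\,\dd\tau$, and both $\Xi_N$ and $\Xi(\theta_N^*)$ converge to $\Xi(\theta_0)$ a.s. Hence, almost surely for all large $N$,
\[
N^{d/2}(\theta_N^*-\theta_0)=\big(\Xi(\theta_N^*)^\top W\Xi_N\big)^{-1}\Xi(\theta_N^*)^\top W\,N^{d/2}\varepsilon_N.
\]
By Theorem~\ref{thmvario} and Slutsky's lemma, this converges in distribution to $Z=B(\theta_0)\Xi(\theta_0)^\top WG$ with $G\sim\caln(0,FVF^\top)$. The vector $Z$ is centered Gaussian with $\bbe[ZZ^\top]=\Sigma$.
\end{proof}

\begin{Remark}
\begin{enumerate}
\item Theorem~\ref{thmWLS} is Theorem~4.1 of \cite{KP19} with its conventions spelled out. There, $\theta_0$ is required to lie inside $\Theta$, and the inverse $B(\theta_0)$ is part of the definition of $\Sigma$. These are the two conditions in (b). Neither is needed for (a).
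\item If some eigenvalues are not real, then $\caln(0,\Sigma)$ means the centered Gaussian law on $H$ with $\bbe[ZZ^\top]=\Sigma$. Complex conjugation only permutes the coordinates of a vector in $H$, so $\Sigma$ determines this law. For real eigenvalues, $H=\bbr^r$ and the notation has its usual meaning.
\item Injectivity of $\Psi$ is a hypothesis, both here and in Theorem~4.1 of \cite{KP19}. The separate question of which lags identify the parameters is studied in Section~4 of that paper.
\end{enumerate}
\end{Remark}

\end{document}
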